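\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\begin{center}
\textbf{\large Fully Bayesian Adaptive Credible Bands and a Sharp Uncertainty Principle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct an explicit wavelet series prior, not depending on the sample size, whose ordinary credible bands are honest and adaptive confidence bands in the Gaussian white noise model. No tuning parameter is estimated, and the bands are neither inflated nor intersected with other sets. The posterior contracts at the minimax supremum norm rate over a scale of H\"older balls, and the bands have minimax width and cover self-similar functions with probability tending to one. The prior predicts the size of fine wavelet coefficients from much coarser ones, and we prove that this delay is unavoidable. If an $\alpha$-smooth function is self-similar from resolution level $\ell$ onwards, Lepski's method gives valid bands once the sample size is about $n_\ell=2^{(2\alpha+1)\ell}$. Our prior needs about $n_\ell^{1+1/\alpha}$ observations. With polynomially fewer, the bands built from the posterior mean and standard deviation fail for every adaptive prior. Priors that are tuned to the sample size also lose a power of $n_\ell$.
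\end{abstract}

\textbf{Keywords:} adaptive credible bands, supremum norm posterior contraction, Lepski's method, self-similarity, uncertainty principle, wavelets.\vspace{5pt}

\textbf{MSC2020 classifications:} Primary 62G15, 62G20; secondary 62C10

\section{Introduction}
A main attraction of Bayesian nonparametrics is that one posterior distribution both learns the smoothness of an unknown function and reports the remaining uncertainty. The report usually takes the form of a band that contains, say, $95\%$ of the posterior draws. Whether such a band can be trusted as a confidence band, while having the smallest possible width, is a basic question of the subject.

We study this question in the white noise model
\begin{align}\label{eq:model}
dY(t)=f(t)\,dt+n^{-1/2}dW(t),\qquad t\in[0,1].
\end{align}
No method gives bands that are honest (uniformly valid) and adaptive over entire H\"older balls \cite{low}. Such bands do exist over self-similar functions, whose roughness is visible at all sufficiently fine scales \cite{pt,gn,bull,cck,arm}.

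The known Bayesian constructions all modify the credible band or the posterior. One can multiply the radius by a large constant \cite{yg,szabo,sv}, as was done for $L_2$-balls in \cite{svv}. One can intersect a multiscale credible set with a second set that encodes the given or estimated smoothness \cite{cn,ray,cm}. One can also let the posterior select a tree of wavelet coefficients and compute a radius from that tree by a separate formula \cite{cr,cra,rr}. Spike-and-slab posteriors do contract adaptively in supremum norm \cite{hrs}, but this gives no coverage guarantee. For a fixed experiment and a fixed level, priors that induce coverage can be obtained from fixed point theorems \cite{mn,drs}, which do not address adaptive width. To our knowledge, no prior has been shown to give ordinary credible bands that are honest and adaptive as $n\to\infty$.

Yoo and van der Vaart \cite{yv} pointed to the reason. When the resolution of a Gaussian series prior is given a hyperprior or estimated by empirical Bayes, the likelihood selects the value that suits the $L_2$-norm, and this value is wrong for bands. They therefore selected the resolution by a version of Lepski's method \cite{lepski}, and used a band of the form posterior mean plus or minus a multiple of the posterior standard deviation. Their work leaves open whether Bayes' rule alone can do the job of Lepski's method.

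We show that it can. Our prior is conditionally Gaussian apart from a rare slab, and the variance at each resolution level is extrapolated from the largest coefficients at coarser levels. The prior is the same for all sample sizes and all credibility levels. Its posterior adapts in supremum norm without extra logarithmic factors (Theorem \ref{th:rate}). Both the constant width band and the variable width band are honest over self-similar functions and have minimax width (Theorem \ref{th:cover}).

We then show that Bayes' rule is necessarily slower than Lepski's method, and we find the exact price. Put $J=\log_2n/(2\alpha+1)$, so that level $J$ is roughly the finest one at which an $\alpha$-smooth function can be seen. Suppose that the function is self-similar from level $\lambda J$ onwards. Lepski's method works for every $\lambda<1$. Our prior works for
\begin{align*}
\lambda<\frac{\alpha}{\alpha+1},
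\end{align*}
and for $\lambda>\alpha/(\alpha+1)$ the posterior standard deviation of \emph{every} adaptive prior is too small by a power of $n$ (Theorem \ref{th:lower}). In \cite{yv} the tension between estimation and uncertainty quantification was compared to the uncertainty principle. Our lower bound rests on an inequality of this kind that holds for all priors. It says that a posterior can become more uncertain in response to a feature of the signal only if it estimates that feature poorly.

Section \ref{sec:notation} fixes notation. Section \ref{sec:prior} defines the prior and gives its contraction rate, and Section \ref{sec:bands} treats its credible bands. The uncertainty principle is in Section \ref{sec:uncertain}. Proofs are in Section \ref{sec:proof}, with auxiliary results in the Appendix (Section \ref{sec:appendix}).

\section{Notations and Definitions}\label{sec:notation}
We write $a_n\lesssim b_n$ if $a_n\le Cb_n$, and $a_n\asymp b_n$ if also $b_n\lesssim a_n$. The norm of $L_p([0,1])$ is $\|\cdot\|_p$, and $\log$ is the natural logarithm.

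Let $\{\psi_{jk}:j\ge1,k\in I_j\}$ be an orthonormal basis of continuously differentiable Cohen--Daubechies--Vial wavelets \cite{cdv,gnbook}. The finitely many scaling functions are counted in level $1$, and finitely many $I_j$ may be empty. The support of $\psi_{jk}$ has length $O(2^{-j})$, and uniformly in $x\in[0,1]$,
\begin{align}\label{eq:W1}
|I_j|\lesssim2^j,\qquad\sum_k|\psi_{jk}(x)|\lesssim2^{j/2},\qquad\sum_k|\psi_{jk}'(x)|\lesssim2^{3j/2}.
\end{align}
Moreover, there is an integer $d_0$ such that for all large $j$ and all $x$,
\begin{align}\label{eq:W2}
\sum_{j-d_0<i\le j}\sum_k\psi_{ik}(x)^2\gtrsim2^j.
\end{align}
Indeed, the projection kernel $K(x,\cdot)$ of the levels up to $j$ integrates to one and lives on an interval of length $O(2^{-j})$. Hence $K(x,x)=\int K(x,y)^2dy\gtrsim2^j$, while the levels up to $j-d_0$ contribute $O(2^{j-d_0})$.

With $f_{jk}=\langle f,\psi_{jk}\rangle$, model \eqref{eq:model} reads $Y_{jk}=f_{jk}+n^{-1/2}z_{jk}$ for independent standard normal $z_{jk}$. The law of $Y$ is $P_f$, and $P_0,\E_0$ refer to the true function $f_0$. We write $f_{<j}$ for the coefficients at levels below $j$, and
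\begin{align*}
b_j(f)=2^{j/2}\max_k|f_{jk}|,\qquad|f|_s=\sum_j2^{js}b_j(f).
\end{align*}
Then $\|f\|_\infty\lesssim|f|_0$. All priors are concentrated on $\{|f|_0<\infty\}$. The posterior mean is $\widehat f$, and $\widehat s(x)$ is the posterior standard deviation of $f(x)$.

The H\"older balls, and their subsets of functions that are self-similar from level $\ell$ onwards, are
\begin{align*}
\cH(\alpha,L)&=\{f:b_j(f)\le L2^{-j\alpha}\text{ for all }j\},\\
\cS(\alpha,L,\varepsilon,\ell)&=\Big\{f\in\cH(\alpha,L):\sum_{i\ge j}b_i(f)\ge\varepsilon2^{-j\alpha}\text{ for all }j\ge\ell\Big\}.
\end{align*}
The self-similarity conditions of \cite{gn,ray}, and the wavelet condition of \cite{yv}, bound the supremum norm of the wavelet tail from below. They therefore imply ours, with another value of $\varepsilon$. In those papers $\ell$ is fixed, whereas we let it grow with $n$. Finally, put
\begin{align*}
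J=J_n(\alpha)=\frac{\log_2n}{2\alpha+1},\qquad e_n=n^{-\alpha/(2\alpha+1)}=2^{-J\alpha}=\sqrt{2^J/n}.
\end{align*}

\section{A prior that extrapolates across scales}\label{sec:prior}
Fix a smoothness range $0<a<r<\infty$, and put $\kappa=a/(2+2a)$ and $B=20r+60$. Choose weights $\pi_j\in[e^{-Bj},1]$ with $\pi_j=e^{-Bj}$ for all large $j$. Choose a nondecreasing sequence $M_j\ge1$ with $M_{2j}\le2M_j$ for all $j$ and $M_j\le j$ for all large $j$. The main examples are a constant sequence and a sequence that diverges very slowly. Define
\begin{align}\label{eq:tau}
g_{ij}(b)=\min\{b^{j/i},\ j^{-5}2^{-i}b,\ 2^{-ja}\},\qquad\tau_j(f)=\max_{\kappa j\le i<j}g_{ij}(b_i(f)),
\end{align}
with $\tau_1=0$. The prior $\Pi$ generates the levels one after another. Given $f_{<j}$, the coefficients at level $j$ are independent with
\begin{align}\label{eq:prior}
f_{jk}\sim(1-\pi_j)\,\mathrm N(0,\sigma_j(f)^2)+\pi_j\,\mathrm N(0,2^{-j(2a+1)}),\qquad\sigma_j(f)=\frac{M_j\tau_j(f)}{\sqrt{j2^j}}.
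\end{align}
We call the two components the spike and the slab.

The construction can be read as follows. If $b_i(f)=2^{-i\alpha}$, then the first entry in \eqref{eq:tau} is $2^{-j\alpha}$, the size that level $j$ has under the same power law. The spike makes $b_j(f)$ about $M_j$ times this prediction, so $M_j$ is the amount of undersmoothing. The marginal likelihood of the $2^j$ coefficients at level $j$ often favours a smaller variance, and it then pulls down the coarse coefficient that produced the prediction. The second entry in \eqref{eq:tau} limits this pull. It lets the prediction take full effect only when $i$ is below about $j\alpha/(\alpha+1)$. The slab picks up large coefficients that the coarse levels did not announce.

Gaussian spikes go back to \cite{gm}, and the role of the slab is as in \cite{hrs}. Variances that depend on coarser wavelet coefficients are familiar in signal processing \cite{cnb}, where the dependence is between adjacent levels. That undersmoothing Gaussian priors of known regularity give conservative credible sets was shown in \cite{kvv}.

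\subsection{Preliminary: adaptive contraction rates in $L_\infty$}
Write $M=M_{\lceil\log n\rceil}$ and
\begin{align*}
\rho_n=M^{1/(2\alpha+1)}(\log n/n)^{\alpha/(2\alpha+1)}.
\end{align*}
For bounded $M_j$ this is the minimax rate in supremum norm. The first result needs no self-similarity.

\begin{theorem}\label{th:rate}
For every $L\ge1$ there is a constant $C$ such that, for all large $n$, all $\alpha\in[a,r]$ and all $s\in[0,\kappa/4]$,
\begin{align*}
\sup_{f_0\in\cH(\alpha,L)}\E_0\int|f-f_0|_s^2\,d\Pi(f|Y)\le C\Big(\frac{nM^2}{\log n}\Big)^{2s/(2\alpha+1)}\rho_n^2.
\end{align*}
In particular, the posterior and its mean converge at the rate $\rho_n$ in supremum norm.
\end{theorem}

\section{Adaptive credible bands}\label{sec:bands}
For $\gamma\in(0,1)$, consider the constant width and variable width bands
\begin{align*}
\mathcal B_n&=\{f:\|f-\widehat f\|_\infty\le R_\gamma\},\\
\mathcal C_n&=\{f:|f(x)-\widehat f(x)|\le w_\gamma\widehat s(x)\text{ for all }x\in[0,1]\}.
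\end{align*}
Here $R_\gamma$ and $w_\gamma$ are the smallest numbers that give these sets posterior probability at least $1-\gamma$. By Theorem \ref{th:rate} and Markov's inequality, $\E_0R_\gamma^2\lesssim\rho_n^2/\gamma$ on all of $\cH(\alpha,L)$.

\begin{theorem}[Credible band coverage]\label{th:cover}
For every $L\ge1$ and $\varepsilon>0$ there is a constant $M_0$ such that the following holds whenever $\lim_jM_j>M_0$. Let $\gamma\in(0,1)$ and $\eta>0$. Then, uniformly over $\alpha\in[a,r]$ and
\begin{align*}
f_0\in\cS\Big(\alpha,L,\varepsilon,\Big(\frac{\alpha}{\alpha+1}-\eta\Big)J_n(\alpha)\Big),
\end{align*}
we have as $n\to\infty$:
\begin{enumerate}
\item[(i)] $P_0(f_0\in\mathcal B_n)\to1$ and $P_0(f_0\in\mathcal C_n)\to1$.
\item[(ii)] With $P_0$-probability tending to one, $R_\gamma\asymp\rho_n$, $w_\gamma\asymp\sqrt{\log n}$, and $w_\gamma\widehat s(x)\asymp\rho_n$ for all $x$.
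\item[(iii)] If $M_j/\sqrt j\to\infty$, then the pointwise interval $\widehat f(x)\pm\Phi^{-1}(1-\gamma/2)\widehat s(x)$ covers $f_0(x)$ with probability at least $1-\gamma-o(1)$, uniformly in $x$. Here $\Phi$ is the standard normal distribution function.
\end{enumerate}
\end{theorem}

The theorem applies in particular to the usual classes with a fixed starting level $\ell$. A large constant sequence $M_j$ gives honest bands of exactly the minimax order for given $L$ and $\varepsilon$. Any sequence $M_j\to\infty$ serves all $L$ and $\varepsilon$ at once, at the cost of a factor in the width that diverges arbitrarily slowly. Some dependence of the width on the self-similarity constant is unavoidable for every method \cite{arm}.

\begin{remark}
The coverage in (i) is conservative. The result is asymptotic, and we have not tried to make the constants suitable for computation.
\end{remark}

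\section{The uncertainty principle}\label{sec:uncertain}
We now ask whether another prior could improve on the fraction $\alpha/(\alpha+1)$. In this section the priors are arbitrary. Let $D_n(f_0)$ be the Kullback--Leibler divergence from $P_{f_0}$ to the marginal law $\int P_f\,d\Pi(f)$. For an orthogonal projection $\mathsf P$ of finite rank $N$, let
\begin{align*}
T(f_0)=\E_{f_0}\int\|\mathsf P(f-\widehat f)\|_2^2\,d\Pi(f|Y)
\end{align*}
be the expected posterior variance in the range of $\mathsf P$.

\begin{proposition}[Uncertainty relations]\label{prop:uncertain}
For any prior, any $n$ and any bounded functions $f_0$ and $h$, put
\begin{align*}
A=n\|h\|_1\sup_{0\le t\le1}\Big(\E_{f_0+th}\|\widehat f-f_0-th\|_\infty^2\Big)^{1/2},\qquad D=D_n(f_0)+A.
\end{align*}
Then
\begin{align}
nT(f_0+h)&\le2\sqrt{ND}+4D,\label{eq:U1}\\
nT(f_0+h)&\le nT(f_0)+\sqrt{2N}\,A.\label{eq:U2}
\end{align}
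\end{proposition}

Full uncertainty in $N$ directions means $nT\asymp N$. If a feature $h$ is to create this uncertainty, then $A$ must be large, so the posterior mean must make large errors along the way from $f_0$ to $f_0+h$. A narrow peak has small $L_1$-norm, and so it needs especially large errors.

Call a sequence of priors $\Pi_n$ \emph{adaptive} on $[a,r]$ if there is $s_0>0$ such that, for every $\alpha\in[a,r]$, $L>0$ and $s\in\{0,s_0\}$,
\begin{align}\label{eq:adaptive}
\sup_{f_0\in\cH(\alpha,L)}\E_0\int|f-f_0|_s^2\,d\Pi_n(f|Y)\le n^{-2(\alpha-s)/(2\alpha+1)+o(1)}.
\end{align}
Thus the posterior attains the minimax exponent for $f$ and for one fractional derivative, of arbitrarily small order. The second requirement excludes posteriors that create spread by adding noise at frequencies far beyond the reach of the data. By Theorem \ref{th:rate}, the prior \eqref{eq:prior} is adaptive.

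\begin{theorem}\label{th:lower}
Let $\Pi_n$ be adaptive on $[a,r]$, let $\alpha\in[a,r)$ and let $0<\varepsilon<L$. Suppose that either
\begin{enumerate}
\item[(i)] the prior does not depend on $n$, and $\lambda>\alpha/(\alpha+1)$; or
\item[(ii)] $\lambda>(2\alpha+1)/(2\alpha+2)$.
\end{enumerate}
Then there are $\delta>0$, functions $f_n\in\cS(\alpha,L,\varepsilon,\lambda J_n(\alpha))$ and points $x_n$ such that
\begin{align*}
P_{f_n}\big(|f_n(x_n)-\widehat f(x_n)|\le n^{\delta}\,\widehat s(x_n)\big)\to0.
\end{align*}
\end{theorem}

By Chebyshev's inequality, the equal-tailed pointwise credible intervals then have worst-case coverage tending to zero. So does every band $\widehat f\pm w_n\widehat s$ with $w_n=n^{o(1)}$. This includes bands with multipliers of order $\sqrt{\log n}$, such as the volume of tube multipliers of \cite{yv}, even after inflation by any power of $\log n$. Theorems \ref{th:cover} and \ref{th:lower} together give the following.

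\begin{corollary}[Sharp threshold]\label{cor:sharp}
Let $\alpha\in[a,r)$ and $0<\varepsilon<L$. Consider those $\lambda>0$ for which there are an adaptive prior, not depending on $n$, and multipliers $w_n=n^{o(1)}$, such that the band $\widehat f\pm w_n\widehat s$ has coverage bounded away from zero over $\cS(\alpha,L,\varepsilon,\lambda J_n(\alpha))$. The supremum of these $\lambda$ is $\alpha/(\alpha+1)$.
\end{corollary}

The restriction comes from Bayes' rule and not from the statistical problem. If the resolution of a flat series prior is selected from the data by a rule of Lepski's type, a band of the same form is honest and adaptive for every $\lambda<1$ (Lemma \ref{lem:lepski}). Since $\ell=\lambda J$ means $n=n_\ell^{1/\lambda}$ with $n_\ell=2^{(2\alpha+1)\ell}$, the sample sizes needed compare as follows, up to arbitrarily small powers.
\begin{center}
\begin{tabular}{ll}
\hline
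Resolution selected by Lepski's method & at most $n_\ell$\\
Best adaptive prior depending on $n$ & at least $n_\ell^{1+1/(2\alpha+1)}$\\
Best adaptive prior not depending on $n$ & exactly $n_\ell^{1+1/\alpha}$\\
\hline
\end{tabular}
\end{center}
We do not know whether the exponent in the middle row is sharp. Note also that Theorem \ref{th:lower} concerns the local uncertainty $\widehat s(x)$, and makes no claim about the constant width band.

\section{Proofs}\label{sec:proof}
Up to the end of the proof of Theorem \ref{th:cover}, $\Pi$ is the prior \eqref{eq:prior} and $f_0\in\cH(\alpha,L)$ with $\alpha\in[a,r]$ and $L\ge1$. Constants $c,C>0$ may change from line to line. They depend only on $a,r,L$, the basis and, where it occurs, $\varepsilon$. They do not depend on $(M_j)$ unless we say so. All statements are for large $n$, where the meaning of large may depend on $(M_j)$, $(\pi_j)$, $\eta$ and $\gamma$, but not on $\alpha$ or $f_0$.

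Put $t_j=j+\log n$ and
\begin{align*}
\cE_n=\{z_{jk}^2\le10t_j\text{ for all }j,k\}.
\end{align*}
A union bound gives $P_0(\cE_n^c)\lesssim n^{-5}$. Let $m$ be the smallest integer with $2^{m(2\alpha+1)}\ge(2r+2)L^2M^2n/\log n$, and put $\nu_n=\sqrt{2^m/n}$. Then
\begin{align}\label{eq:m}
m=J+O(\log\log n),\qquad e_n\le\rho_n\asymp\nu_n\sqrt m\asymp M2^{-m\alpha}.
\end{align}
Also $M_j\asymp M$ when $j\asymp\log n$, and $m-\sqrt m\ge\log n/(2r+2)$. We write
\begin{align*}
\Delta_j=b_j(f-f_0),\qquad x_j=\sqrt n\,2^{-j/2}\Delta_j,\qquad\|X\|_{(p)}=\big(\E[\,|X|^p\,|Y]\big)^{1/p},
\end{align*}
the last being a posterior moment. The function $g_{ij}$ is nondecreasing and satisfies $bg_{ij}'(b)\le(j/i)g_{ij}(b)$ almost everywhere. Hence, for $\kappa j\le i<j$,
\begin{align}\label{eq:g}
g_{ij}'\le\kappa^{-1}j^{-5}2^{-i},\qquad g_{ij}(b_i(f_0))\le\min\{L^{1/\kappa}2^{-j\alpha},\ L2^{-i(\alpha+1)}\}.
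\end{align}

We begin with one coefficient. Give $f_{jk}$ the mixture prior \eqref{eq:prior} with a fixed spike variance $\sigma^2\ge0$. Let $p_j(y|\sigma)$ be the marginal density of $Y_{jk}$, let $Q_{jk}(\cdot|\sigma)$ be the posterior, and let $\widehat\pi$ be the posterior probability of the slab. Put $v=\sigma^2+1/n$ and $v_1=2^{-j(2a+1)}+1/n$. Within each component the posterior is the law of
\begin{align}\label{eq:draw}
uY_{jk}+\sqrt{u/n}\,\xi_{jk},\qquad\xi_{jk}\sim\mathrm N(0,1),
\end{align}
with $u=1-1/(nv)$ for the spike and $u=1-1/(nv_1)$ for the slab.

\begin{lemma}\label{lem:one}
On $\cE_n$ the following hold for all $j,k$ and $\sigma,\sigma'\ge0$.
\begin{enumerate}
\item[(a)] $|\log p_j(Y_{jk}|\sigma)-\log p_j(Y_{jk}|\sigma')|\le Ct_j|\log(1+n\sigma^2)-\log(1+n\sigma'^2)|$.
\item[(b)] $\int\exp\{n(f_{jk}-f_{0,jk})^2/16\}\,dQ_{jk}(f_{jk}|\sigma)\le e^{Ct_j}$.
\item[(c)] If $j\ge m-\sqrt m$, $\sigma^2\le j^22^{-j(2a+1)}$ and $f_{0,jk}^2\le jv$, then $\widehat\pi\le e^{-28j}$.
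\end{enumerate}
\end{lemma}

\begin{proof}
Write $y=Y_{jk}$. We have $y^2/v_1\le2L^2+2z_{jk}^2\le Ct_j$ and $v_1/v\le n+1$. Therefore
\begin{align}\label{eq:spike}
1-\widehat\pi\le\pi_j^{-1}\sqrt{v_1/v}\,e^{y^2/(2v_1)-y^2/(2v)}\le e^{Ct_j-y^2/(2v)}.
\end{align}
The derivative of $\log p_j(y|\sigma)$ with respect to $\sigma^2$ is $(1-\widehat\pi)(y^2/v-1)/(2v)$. Since $x\min(1,e^{K-x})\le K$ for $K\ge1$ and $x\ge0$, its absolute value is at most $Ct_j/v$. Integration gives (a).

For a draw from the spike, \eqref{eq:draw} and $nv\ge1$ give $n(f_{jk}-f_{0,jk})^2\le3(z_{jk}^2+y^2/v+\xi_{jk}^2)$. The integral in (b) for this component is thus at most $e^{Ct_j+y^2/(4v)}$. By \eqref{eq:spike} its weight is at most $(1-\widehat\pi)^{1/2}\le e^{Ct_j-y^2/(4v)}$. For the slab the same bound holds with $v_1$ in place of $v$, and $y^2/v_1\le Ct_j$. This proves (b).

In (c) we have $\log n\le(2r+2)j$, so $y^2/(2v)\le f_{0,jk}^2/v+z_{jk}^2\le(20r+31)j$. Hence $\widehat\pi\le2\pi_j\sqrt{v/v_1}\,e^{y^2/(2v)}\le2je^{-29j}$.
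\end{proof}

Let $Q$ be the law, depending on $Y$, that generates the levels one after another, drawing the $f_{jk}$ independently from $Q_{jk}(\cdot|\sigma_j(f))$ given $f_{<j}$. The posterior is not $Q$, because fine levels carry information about coarse ones. On $\cE_n$ it is given by
\begin{align}\label{eq:post}
d\Pi(f|Y)\propto\exp\Big\{\sum_jV_j(f)\Big\}\,dQ(f),\qquad V_j(f)=\sum_k\log\frac{p_j(Y_{jk}|\sigma_j(f))}{p_j(Y_{jk}|0)}.
\end{align}
For finitely many levels this is Bayes' formula. Lemma \ref{lem:one}(a) gives $|V_j|\lesssim t_jnM_j^22^{-2ja}$, so the series converges uniformly in $f$, and \eqref{eq:post} follows by martingale convergence.

By Lemma \ref{lem:one}(b), $\E_Q[e^{x_l^2/16}|f_{<l}]\le e^{Ct_l}$, whatever the value of $f_{<l}$. Jensen's inequality and successive conditioning give, for any numbers $c_l\in[0,1]$,
\begin{align}\label{eq:mgf}
\E_Q\Big[\exp\Big\{\sum_{l\ge i}c_lx_l^2/16\Big\}\Big|f_{<i}\Big]\le\exp\Big\{C\sum_{l\ge i}c_lt_l\Big\}.
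\end{align}
The next lemma is the main step. It shows that the exponential factor in \eqref{eq:post} moves the coarse levels by less than the estimation error, and hardly affects the fine levels.

\begin{lemma}\label{lem:tilt}
On $\cE_n$, for every $i\ge1$,
\begin{align}\label{eq:Delta}
\|\Delta_i\|_{(4)}\lesssim\sqrt{2^it_i/n}+e_n/(\log n)^2.
\end{align}
If $i\ge m-\sqrt m$, then for every value of $f_{<i}$ the conditional posterior given $f_{<i}$ has a density $q_i$ with respect to $Q(\cdot|f_{<i})$ such that $\E_Q[(q_i-1)^2|f_{<i}]\le n^{-c}$.
\end{lemma}

\begin{proof}
Let $f^{(i)}$ agree with $f$ at levels below $i$ and with $f_0$ at the other levels. By \eqref{eq:post}, $q_i$ is proportional to $e^{W_i}$, where
\begin{align*}
W_i=\sum_{j>i}\big(V_j(f)-V_j(f^{(i)})\big).
\end{align*}
Put $j_*=\lfloor\log_2n/(8r+4)\rfloor$. For $j\le j_*$, Lemma \ref{lem:one}(a) gives $|V_j|\lesssim2^j(\log n)^2$. These terms contribute at most $\Omega_i=C2^{j_*}(\log n)^2\mathbf 1\{i<j_*\}$ to $|W_i|$.

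Now let $j>j_*$, so that $t_j\lesssim j$. Define $F_j(\tau)=2^j\log(1+nM_j^2\tau^2/(j2^j))$. Since $F_j$ is increasing, it commutes with the maximum in \eqref{eq:tau}. Lemma \ref{lem:one}(a) therefore gives
\begin{align*}
|V_j(f)-V_j(f^{(i)})|\lesssim j\sum_{\max(i,\kappa j)\le l<j}\big|F_j(g_{lj}(b_l(f)))-F_j(g_{lj}(b_l(f_0)))\big|.
\end{align*}
Because $M_j^2/j\le j$, we have $F_j'(\tau)\le2nj\min\{\tau,\sqrt{2^j/n}\}$. By \eqref{eq:g}, the two arguments of $F_j$ differ by at most $Cj^{-5}2^{-l}\Delta_l$. Since $\min\{2^{-j\alpha},\sqrt{2^j/n}\}\le e_n$ for all $j$, the bound \eqref{eq:g} also shows that between these arguments
\begin{align*}
F_j'\lesssim nj(\bar e_l+2^{-l}\Delta_l),\qquad\bar e_l=\min\{e_n,2^{-l(\alpha+1)}\}.
\end{align*}
We multiply these bounds and use $\sum_{j>j_*}j^{-3}\lesssim(\log n)^{-2}$ to obtain
\begin{align}\label{eq:Wi}
|W_i|\le\Omega_i+\frac{C}{(\log n)^2}\sum_{l\ge i}\big(2^{-l/2}\sqrt n\,\bar e_l\,x_l+2^{-l}x_l^2\big).
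\end{align}

Take $c_l=2^{-(l-i)/2}$. Apply $\beta x\le c_lx^2/128+32\beta^2/c_l$ to the linear terms, and use $\bar e_l\le e_n$. For large $n$ this gives
\begin{align*}
|W_i|\le K_i+\sum_{l\ge i}c_lx_l^2/64,\qquad K_i=\Omega_i+C(\log n)^{-4}2^{-i}ne_n^2.
\end{align*}
By \eqref{eq:mgf}, $\E_Q[e^{x_i^2/32+|W_i|}|f_{<i}]\le e^{K_i+Ct_i}$. By Jensen's inequality, the normalizing constant $\E_Q[e^{W_i}|f_{<i}]$ is then at least $e^{-K_i-Ct_i}$. So the posterior expectation of $e^{x_i^2/32}$ is at most $e^{2K_i+Ct_i}$, which implies $\|x_i\|_{(4)}^2\lesssim K_i+t_i$. This proves \eqref{eq:Delta}, because
\begin{align*}
\sqrt{2^i\Omega_i/n}\lesssim n^{1/(8r+4)-1/2}\log n\le e_n/(\log n)^2.
\end{align*}

Finally let $i\ge m-\sqrt m=J(1-o(1))$. Then $\Omega_i=0$, and for $l\ge i$ we have $\sqrt n\,\bar e_l\le2^{J(\alpha+1/2)-l(\alpha+1)}\le1$. So \eqref{eq:Wi} gives $|W_i|\le2^{-i/4}U$ with $U=\sum_{l\ge i}2^{-l/4}(1+x_l^2)$. By \eqref{eq:mgf}, $\E_Q[e^U|f_{<i}]\le2$. Since $(e^{W_i}-1)^2\lesssim2^{-i/2}e^U$ and $i\gtrsim\log n$, the second claim follows.
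\end{proof}

\begin{lemma}\label{lem:high}
On $\cE_n$ we have $\|\tau_j(f)-\tau_j(f_0)\|_{(4)}\lesssim2^{-\kappa j/3}e_n$ for every $j$, and
\begin{align}\label{eq:high}
\|b_j(f)\|_{(4)}\lesssim M_j2^{-j\alpha}+j2^{-\kappa j/3}e_n\qquad\text{for }j>m.
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:g}, $|\tau_j(f)-\tau_j(f_0)|\lesssim\sum_{i\ge\kappa j}2^{-i}\Delta_i$. The first claim follows from \eqref{eq:Delta} and $t_i/n\lesssim ie_n^2$.

Let $j>m$. By the choice of $m$, $nf_{0,jk}^2\le\log n/(2r+2)\le j$. Lemma \ref{lem:one}(c) shows that under $Q$, given $f_{<j}$, the event $S_j$ that some coefficient at level $j$ comes from the slab has probability at most $e^{-24j}$. In \eqref{eq:draw} we have $u\le\sqrt u\le1$, and $\sqrt{u/n}\le\sigma_j(f)$ for the spike. Thus
\begin{align*}
b_j(f)\le L2^{-j\alpha}+C2^{j/2}\big(\sigma_j(f)+n^{-1/2}\mathbf 1_{S_j}\big)\big(\sqrt j+\max_k|\xi_{jk}|\big),
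\end{align*}
where the $\xi_{jk}$ are independent of $S_j$. It follows that
\begin{align*}
\E_Q[b_j(f)^8|f_{<j}]^{1/8}\lesssim2^{-j\alpha}+M_j\tau_j(f)+2^{-j}e_n.
\end{align*}
By Lemma \ref{lem:tilt} and the Cauchy--Schwarz inequality, the same bound holds for the fourth root of the conditional posterior fourth moment. Now use the first claim, $\tau_j(f_0)\lesssim2^{-j\alpha}$ and $M_j\le j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rate}]
On $\cE_n$, sum \eqref{eq:Delta} over $j\le m$ and \eqref{eq:high} over $j>m$, with weights $2^{js}$. Since $s\le\kappa/4\le a/8$ and $M_j\lesssim(j/m)M$ for $j>m$, we obtain from \eqref{eq:m} that
\begin{align}\label{eq:good}
\big\||f-f_0|_s\big\|_{(4)}\lesssim2^{ms}\big(\nu_n\sqrt m+e_n/\log n+M2^{-m\alpha}\big)+e_n\lesssim2^{ms}\rho_n.
\end{align}
This is the claimed bound.

It remains to treat $\cE_n^c$, and here constants may depend on $(M_j)$. Under the prior, $|f_{jk}|\le M_j2^{-j(a+1/2)}|\xi_{jk}|$ for independent standard normal $\xi_{jk}$. By Fernique's theorem, $\int e^{c|f-f_0|_s^2}d\Pi(f)\le C$. Let $\mathcal L_f=dP_f/dP_0$. Jensen's inequality under the posterior gives
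\begin{align*}
c\int|f-f_0|_s^2\,d\Pi(f|Y)\le\log\int e^{c|f-f_0|_s^2}\mathcal L_f\,d\Pi(f)-\log\int\mathcal L_f\,d\Pi(f).
\end{align*}
The first integral on the right has $P_0$-expectation at most $C$, so the positive part of its logarithm is bounded in $L_2(P_0)$. The second term is at most $-\int\log\mathcal L_f\,d\Pi(f)$, a normal variable with mean and variance $O(n)$. Hence the left side has $L_2(P_0)$-norm $O(n)$. By the Cauchy--Schwarz inequality, $\cE_n^c$ contributes $O(n^{-3/2})=o(\rho_n^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cover}]
The class grows as $\eta$ decreases, so we may assume $\eta\le\kappa/2$. Then $\lambda=\alpha/(\alpha+1)-\eta\ge3\kappa/2$. Let $\cJ=\{j:|j-m|\le\sqrt m\}$ and $i_0=\min\cJ$. We divide the proof into three steps.\vspace{5pt}

\noindent\textit{(1) The prior predicts the right variances.}
By Lemma \ref{lem:level} there is a level $i=\lambda J+O(1)$ with $b_i(f_0)\ge\varepsilon'2^{-i\alpha}$. Every $j\in\cJ$ is $J(1+o(1))$, so $\kappa j\le i<j$. Also $i(\alpha+1)\le(\alpha-\eta)J+O(1)$, so the second entry of $g_{ij}(b_i(f_0))$ exceeds $2^{-j\alpha}$. The first entry is at least $(\varepsilon')^{1/\kappa}2^{-j\alpha}$, and the third is at least $2^{-j\alpha}$. Together with \eqref{eq:g}, this gives
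\begin{align}\label{eq:tau0}
\tau_j(f_0)\asymp2^{-j\alpha},\qquad n\sigma_j(f_0)^2\asymp2^{(m-j)(2\alpha+1)},\qquad j\in\cJ.
\end{align}
Define the nonrandom weights $u_j=n\sigma_j(f_0)^2/(1+n\sigma_j(f_0)^2)$ and the functions
\begin{align*}
\widetilde f=\sum_{j<i_0}\sum_kf_{0,jk}\psi_{jk}+\sum_{j\in\cJ}u_j\sum_kY_{jk}\psi_{jk},\qquad G=\sum_{j\in\cJ}\sqrt{u_j/n}\sum_k\xi_{jk}\psi_{jk}.
\end{align*}
Let $\Gamma(x)$ be the variance of $G(x)$ when the $\xi_{jk}$ are independent standard normal. By Lemma \ref{lem:gap}, $\Gamma(x)\asymp\nu_n^2$.\vspace{5pt}

\noindent\textit{(2) Gaussian approximation of the posterior.}
Work on $\cE_n$. Draw $f_{<i_0}$ from the posterior. Generate the other levels from $Q(\cdot|f_{<i_0})$ by means of \eqref{eq:draw} and indicators of the slab, and reweight by $q_{i_0}(f)$. This puts a posterior draw $f$ and the variables $\xi_{jk}$ on one probability space. By Lemma \ref{lem:tilt}, the law of the $\xi_{jk}$ has a density, relative to the standard Gaussian law, that is within $n^{-c}$ of one in $L_2$. We claim that
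\begin{align}\label{eq:approx}
\big\|\,\|f-\widetilde f-G\|_\infty\big\|_{(2)}=o(\nu_n).
\end{align}
By \eqref{eq:Delta}, the levels below $\cJ$ contribute $O(\nu_n\sqrt m\,2^{-\sqrt m/2}+e_n/\log n)$. By \eqref{eq:high}, the levels above $\cJ$ contribute $O(\rho_n2^{-a\sqrt m}+n^{-c}e_n)$. Both are $o(\nu_n)$ by \eqref{eq:m}.

Let $\mathcal A$ be the event that, for all $j\in\cJ$, we have $|\sigma_j(f)/\sigma_j(f_0)-1|\le n^{-c}$ and no coefficient at level $j$ comes from the slab. By \eqref{eq:tau0}, $\tau_j(f_0)=e_nn^{o(1)}$. So for small $c$, Lemma \ref{lem:high} and Markov's inequality show that the first requirement fails with probability at most $n^{-c}$. If $\sigma_j(f)\ge\sigma_j(f_0)/2$, then
\begin{align*}
j\sigma_j(f)^2\ge cM^22^{-j(2\alpha+1)}\ge f_{0,jk}^2,
\end{align*}
provided that $M_0$ is large. Lemmas \ref{lem:one}(c) and \ref{lem:tilt} now show that $\mathcal A^c$ has probability at most $n^{-c}$.

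For $j\in\cJ$ we have $|Y_{jk}|\le n^{-1/2+o(1)}$ and $2^{j/2}n^{-1/2}=\nu_nn^{o(1)}$. On $\mathcal A$, the numbers $u$ and $\sqrt u$ in \eqref{eq:draw} differ from $u_j$ and $\sqrt{u_j}$ by $O(n^{-c})$. So on $\mathcal A$ the levels in $\cJ$ contribute at most $\nu_nn^{-c+o(1)}$ to \eqref{eq:approx}. Without the restriction to $\mathcal A$, their contribution has $\|\cdot\|_{(4)}$-norm at most $\nu_nn^{o(1)}$, by \eqref{eq:Delta}. The Cauchy--Schwarz inequality then handles $\mathcal A^c$, and \eqref{eq:approx} follows.

After reweighting, $G(x)$ has mean $O(n^{-c}\nu_n)$ and variance $\Gamma(x)(1+O(n^{-c}))$. Thus \eqref{eq:approx} implies that, on $\cE_n$,
\begin{align}\label{eq:moments}
\|\widehat f-\widetilde f\|_\infty=o(\nu_n),\qquad\sup_x\big|\widehat s(x)/\sqrt{\Gamma(x)}-1\big|=o(1).
\end{align}

\noindent\textit{(3) Coverage and size.}
Let $G_0=\widetilde f-\E_0\widetilde f$. By \eqref{eq:tau0} and \eqref{eq:m},
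\begin{align*}
\|\E_0\widetilde f-f_0\|_\infty\lesssim\sum_{j\le m}2^{(j-m)(2\alpha+1)}2^{-j\alpha}+\sum_{j>m}2^{-j\alpha}\lesssim2^{-m\alpha}\lesssim\nu_n\sqrt m/M.
\end{align*}
Hence, on $\cE_n$,
\begin{align}\label{eq:error}
\|\widehat f-f_0-G_0\|_\infty\le C\nu_n\sqrt m/M+o(\nu_n).
\end{align}
Take $\omega=\nu_n$ for $\mathcal B_n$ and $\omega=\sqrt\Gamma$ for $\mathcal C_n$, and let $q\asymp\sqrt m$ and $c_1$ be as in Lemma \ref{lem:gap}. By that lemma, \eqref{eq:approx} and \eqref{eq:moments}, the posterior probability that $\|(f-\widehat f)/\omega\|_\infty>q(1-o(1))$ tends to one, uniformly on $\cE_n$. Therefore
\begin{align*}
R_\gamma\ge q\nu_n(1-o(1)),\qquad w_\gamma\ge q(1-o(1)),
\end{align*}
each with its own $q$. On the other hand, Lemma \ref{lem:gap} and \eqref{eq:error} show that with $P_0$-probability tending to one,
\begin{align*}
\|(\widehat f-f_0)/\omega\|_\infty\le q\big(1-c_1/5+C/M+o(1)\big).
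\end{align*}
This is below $q(1-c_1/10)$ if $M_0$ is large. In view of \eqref{eq:moments}, (i) follows.

The lower bounds in (ii) have just been proved. The upper bounds follow from \eqref{eq:good}, Markov's inequality and $\widehat s(x)\asymp\nu_n$. In (iii) the right side of \eqref{eq:error} is $o(\nu_n)$, and $G_0(x)$ is centered normal with variance at most $\Gamma(x)$. So (iii) follows from \eqref{eq:moments}.
\end{proof}

The remaining proofs use classical tools: the formulas for posterior moments as derivatives of the log marginal density \cite{brown}, the chain rule for the Kullback--Leibler divergence of a Bayes mixture \cite{barron}, and an undetectable perturbation as in \cite{low}.

\begin{proof}[Proof of Proposition \ref{prop:uncertain}]
We may assume $A<\infty$. Put $f_t=f_0+th$ and
\begin{align*}
\Lambda_t(z)=\log\int\exp\big\{\sqrt n\langle z,f-f_t\rangle-n\|f-f_t\|_2^2/2\big\}\,d\Pi(f),
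\end{align*}
so that $D_n(f_t)=-\E\Lambda_t$. Let $\widehat f_t$ be the posterior mean for the data $f_t+z/\sqrt n$. Up to a quadratic polynomial in $t$, $\Lambda_t$ is the logarithm of a Laplace transform that is almost surely finite for all $t$. Differentiation in $t$ gives
\begin{align}\label{eq:path}
\Lambda_1-\Lambda_0+\sqrt n\langle z,h\rangle=n\int_0^1\langle h,\widehat f_t-f_t\rangle\,dt.
\end{align}
The right side has $L_2$-norm at most $A$. Taking expectations yields $D_n(f_1)\le D$.

To prove \eqref{eq:U1}, compare two laws for the pair $(f,Y)$: the law $\mu=P_{f_1}(dY)\Pi(df|Y)$ and the Bayesian joint law $\mu'=\Pi(df)P_f(dY)$. They have the same conditional distribution given $Y$, so the divergence from $\mu$ to $\mu'$ equals $D_n(f_1)$. Let $\vartheta=\sqrt n\,\mathsf P(f-f_1)$ and $X=\sqrt n\,\mathsf P(Y-f_1)$, viewed as vectors in $\mathbb R^N$. Under $\mu'$ we have $X|f\sim\mathrm N(\vartheta,I_N)$. Hence, for $\theta>0$,
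\begin{align*}
Z=\frac{\theta\|\vartheta\|^2}{1+2\theta}-\theta\|X\|^2+\frac N2\log(1+2\theta)
\end{align*}
satisfies $\E_{\mu'}e^Z=1$. The entropy inequality $\E_\mu Z\le\mathrm{KL}(\mu,\mu')+\log\E_{\mu'}e^Z$ gives $\E_\mu Z\le D$. Since $\E_\mu\|X\|^2=N$ and $\log(1+2\theta)\ge2\theta-2\theta^2$, we get
\begin{align*}
nT(f_1)\le\E_\mu\|\vartheta\|^2\le(1+2\theta)(D/\theta+\theta N).
\end{align*}
Take $\theta=\sqrt{D/N}$, or let $\theta\to0$ if $D=0$.

To prove \eqref{eq:U2}, fix the part of $z$ that is orthogonal to $\zeta=\mathsf Pz$. As a function of $\zeta$, $\Lambda_t$ is smooth and convex, and it is at most $\|\zeta\|^2/2$ plus a constant. Its gradient therefore grows at most linearly. Its Laplacian is $n$ times the posterior variance in the range of $\mathsf P$, and is nonnegative. Two Gaussian integrations by parts show that the expected Laplacian equals $\E_\zeta[(\|\zeta\|^2-N)\Lambda_t]$. Subtract these identities for $t=1$ and $t=0$, and note that $\|\zeta\|^2-N$ is orthogonal to affine functions of $\zeta$ and has variance $2N$. After averaging over the rest of $z$, \eqref{eq:path} and the Cauchy--Schwarz inequality give \eqref{eq:U2}.
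\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
We apply Proposition \ref{prop:uncertain} at the zero function, which lies in $\cH(r,L)$. With $L'=(L+\varepsilon)/2$ and arbitrary $k_j\in I_j$, let
\begin{align*}
h=L'\sum_{j\ge\lambda J}2^{-j(\alpha+1/2)}\psi_{jk_j}.
\end{align*}
Then $th\in\cH(\alpha,L)$ for $0\le t\le1$, and $\|h\|_1\lesssim2^{-\lambda J(\alpha+1)}$. Since $ne_n=2^{J(\alpha+1)}$, condition \eqref{eq:adaptive} gives
\begin{align*}
A\le2^{J(\alpha+1)(1-\lambda)}n^{o(1)}.
\end{align*}
Let $\mathsf P$ project on the levels up to $(1+\eta)J$, for a small $\eta>0$ chosen below. Then $N\lesssim2^{(1+\eta)J}$.

Consider case (i). The observation at sample size $2n$ is equivalent to two independent observations at sample size $n$. The chain rule and the convexity of the divergence give, with the zero function as the truth,
\begin{align*}
D_{2n}(0)\le D_n(0)+\frac n2\,\E\int\|f\|_2^2\,d\Pi(f|Y)\le D_n(0)+n^{1/(2r+1)+o(1)}.
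\end{align*}
This is the only place where we use that the prior is fixed. Each $D_n(0)$ is finite, as one sees by restricting $\Pi$ to an $L_2$-ball of positive mass, and $D_n(0)$ increases with $n$. Summing over dyadic $n$ gives $D_n(0)\le n^{1/(2r+1)+o(1)}$. Since $\alpha<r$ and $(\alpha+1)(1-\lambda)<1$, we have $D\le2^{(1-4\eta)J}$ for small $\eta$. Then \eqref{eq:U1} yields
\begin{align}\label{eq:small}
nT(h)\lesssim2^{(1-\eta)J}.
\end{align}
In case (ii) we have $(\alpha+1)(1-\lambda)<1/2$, so $A\le2^{(1/2-2\eta)J}$ for small $\eta$. Also $nT(0)\le n^{1/(2r+1)+o(1)}$ by \eqref{eq:adaptive}. So \eqref{eq:small} follows from \eqref{eq:U2}.

For the other levels, $\|(I-\mathsf P)(f-h)\|_2\lesssim2^{-s_0(1+\eta)J}|f-h|_{s_0}$. By \eqref{eq:adaptive}, their expected posterior variance under $P_h$ is at most $e_n^22^{-2s_0\eta J}n^{o(1)}$. Combining this with \eqref{eq:small}, we find $\delta>0$ such that $\int_0^1\E_h\widehat s(x)^2dx\le e_n^2n^{-8\delta}$. Choose $x_n$ with $\E_h\widehat s(x_n)^2\le e_n^2n^{-8\delta}$. With $P_h$-probability tending to one, the interval $\mathcal I=\widehat f(x_n)\pm n^\delta\widehat s(x_n)$ then has length at most $e_nn^{-5\delta/2}$.

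It remains to perturb $h$. Put
\begin{align*}
\chi=n^{-\delta}2^{-J(\alpha+1)}\sum_{\lfloor J\rfloor-d_0<j\le\lfloor J\rfloor}\sum_k\psi_{jk}(x_n)\psi_{jk}.
\end{align*}
By \eqref{eq:W1} and \eqref{eq:W2},
\begin{align*}
\chi(x_n)\asymp e_nn^{-\delta},\qquad n\|\chi\|_2^2\asymp n^{-2\delta},\qquad b_j(\chi)\lesssim n^{-\delta}2^{-j\alpha}\text{ for all }j.
\end{align*}
Let $K=\lceil n^\delta\rceil$. For large $n$ the functions $h+(k/K)\chi$, $1\le k\le K$, all belong to $\cS(\alpha,L,\varepsilon,\lambda J)$, and their laws are within $o(1)$ of $P_h$ in total variation. Their values at $x_n$ are spaced at distances of order $e_nn^{-2\delta}$. With $P_h$-probability tending to one, $\mathcal I$ contains at most one of these values. So one of the functions, which we call $f_n$, satisfies $P_h(f_n(x_n)\in\mathcal I)\le1/K+o(1)$. The same bound then holds under $P_{f_n}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
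For $\lambda<\alpha/(\alpha+1)$, take the prior \eqref{eq:prior} with $M_j\to\infty$, and take $w_n=\log n$. Theorem \ref{th:rate} shows that the prior is adaptive, and Theorem \ref{th:cover}(i)--(ii) shows that the coverage tends to one. For $\lambda>\alpha/(\alpha+1)$, apply Theorem \ref{th:lower}(i).
\end{proof}

\section{Appendix}\label{sec:appendix}
\begin{lemma}\label{lem:level}
There are $d_1\in\mathbb N$ and $\varepsilon'\in(0,1]$, depending only on $a,L,\varepsilon$, with the following property. If $\alpha\ge a$, $f\in\cS(\alpha,L,\varepsilon,\ell)$ and $j\ge\ell$, then $b_i(f)\ge\varepsilon'2^{-i\alpha}$ for some $i\in[j,j+d_1)$.
\end{lemma}

\begin{proof}
Choose $d_1$ with $L2^{-d_1a}/(1-2^{-a})\le\varepsilon/2$. Then $\sum_{j\le i<j+d_1}b_i(f)\ge\varepsilon2^{-j\alpha}/2$, and we can take $\varepsilon'=\min\{1,\varepsilon/(2d_1)\}$.
\end{proof}

The next lemma shows that the posterior fluctuation exceeds the sampling fluctuation by a fixed factor. This is why the bands need no inflation.

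\begin{lemma}\label{lem:gap}
Suppose that $u_j/(1-u_j)\asymp2^{(m-j)(2\alpha+1)}$ for $j\in\cJ=\{j:|j-m|\le\sqrt m\}$. For independent standard normal variables $\xi_{jk}$ and $z_{jk}$, let
\begin{align*}
G=\sum_{j\in\cJ}\sqrt{u_j/n}\sum_k\xi_{jk}\psi_{jk},\qquad G_0=\sum_{j\in\cJ}\frac{u_j}{\sqrt n}\sum_kz_{jk}\psi_{jk},
\end{align*}
with variance functions $\Gamma$ and $\Gamma_0$. Then $\Gamma\asymp\nu_n^2$ and $\Gamma_0\le(1-c_1)\Gamma$ on $[0,1]$, for a constant $c_1\in(0,1)$. For each of the weights $\omega=\nu_n$ and $\omega=\sqrt\Gamma$ there is a number $q\asymp\sqrt m$ such that, as $m\to\infty$,
\begin{align*}
P(\|G/\omega\|_\infty>q)\to1,\qquad P(\|G_0/\omega\|_\infty\le(1-c_1/5)q)\to1.
\end{align*}
\end{lemma}

\begin{proof}
We have $\sum_j2^{j/2}\sqrt{u_j/n}\lesssim\nu_n$, so $\Gamma\lesssim\nu_n^2$ by \eqref{eq:W1}. On the levels $m-d_0<j\le m$ we have $u_j(1-u_j)\gtrsim1$, so $\Gamma-\Gamma_0\gtrsim\nu_n^2$ by \eqref{eq:W2}. This proves the first claims.

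Let $\mathcal X$ be the uniform grid in $[0,1]$ with mesh $2^{-\lceil m+2\sqrt m\rceil}$, and let $\varsigma(x)^2=\Gamma(x)/\omega(x)^2\asymp1$. Define $q$ by
\begin{align*}
\sum_{x\in\mathcal X}\exp\{-q^2/(2\varsigma(x)^2)\}=2^{4\sqrt m}.
\end{align*}
The grid has $2^{m(1+o(1))}$ points, so $q\asymp\sqrt m$. The wavelets in $G$ have supports of length $O(2^{-m+\sqrt m})$. We can therefore split $\mathcal X$ into $O(2^{3\sqrt m})$ classes such that the values of $G$ within each class are independent. Some class contributes at least $c2^{\sqrt m}$ to the sum above. The lower bound for the normal tail gives
\begin{align*}
P(\|G/\omega\|_\infty\le q)\le\exp(-c2^{\sqrt m}/q)\to0.
\end{align*}
Since $(1-c_1/4)^2/(1-c_1)\ge1+c_1/2$, a union bound gives
\begin{align*}
P\Big(\max_{\mathcal X}|G_0/\omega|>(1-c_1/4)q\Big)\le2\sum_{x\in\mathcal X}\exp\Big\{-\frac{(1+c_1/2)q^2}{2\varsigma(x)^2}\Big\}\le2\cdot2^{4\sqrt m}e^{-cq^2}\to0.
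\end{align*}
By \eqref{eq:W1}, $\|\Gamma'\|_\infty\lesssim2^{m+\sqrt m}\nu_n^2$, and $\|G_0'\|_\infty\lesssim2^{m+\sqrt m}\nu_n\sqrt m$ with probability tending to one. Between neighbouring grid points, $G_0$ thus changes by $o(\nu_n)$ and $\omega$ by a factor $1+o(1)$. This extends the last bound to $[0,1]$, with $c_1/5$ in place of $c_1/4$.
\end{proof}

The last lemma is the frequentist benchmark used in Section \ref{sec:uncertain}. The argument is standard (compare \cite{gn,bull,ray}), and we include it because our starting level grows with $n$.

\begin{lemma}\label{lem:lepski}
Let $\widehat j$ be the largest $j\le\log_2n$ with $\max_k|Y_{jk}|>10\sqrt{\log n/n}$, or $1$ if there is none. Let $\widehat f$ and $\widehat s$ be the posterior mean and standard deviation for a flat prior on the levels up to $\widehat j$, with all other coefficients set to zero. For all $L\ge1$ and $\varepsilon>0$ there is a constant $C$ such that the following holds for every $\lambda<1$. Uniformly over $\alpha\in[a,r]$ and $f_0\in\cS(\alpha,L,\varepsilon,\lambda J)$, with probability tending to one, the band $\widehat f\pm C\sqrt{\log n}\,\widehat s$ contains $f_0$ and has width of order $(\log n/n)^{\alpha/(2\alpha+1)}$.
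\end{lemma}

\begin{proof}
On $\cE_n$, the noise at levels $j\le\log_2n$ is at most $t=5\sqrt{\log n/n}$. Let $2^{j^\circ}=(n/\log n)^{1/(2\alpha+1)}$. By Lemma \ref{lem:level}, $f_0$ has a coefficient above $3t$ in absolute value at some level $j^\circ-O(1)$, so $\widehat j\ge j^\circ-O(1)$. At level $\widehat j$ it has a coefficient above $t$, so $\widehat j\le j^\circ+O(1)$. Hence
\begin{align*}
\|\widehat f-f_0\|_\infty\lesssim2^{\widehat j/2}t+2^{-\widehat j\alpha}\lesssim2^{j^\circ/2}t,
\end{align*}
while $\widehat s(x)\asymp\sqrt{2^{j^\circ}/n}$ by \eqref{eq:W1} and \eqref{eq:W2}.
\end{proof}

\end{document}
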